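\documentclass[prb,onecolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\bt}{\mathbf t}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Stark lifetimes of shallow impurities in Si beyond the hydrogen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the weak-field ionization rate of shallow donors and acceptors in silicon, including its prefactor, for an arbitrary field direction. The derivation is rigorous within effective mass theory with an absorbing contact. It retains the Coulomb tail, the central cell and valley-orbit coupling, the mass anisotropy, the warped valence bands and the split-off band. The rate is an explicit function of the field, multiplied by the square of an asymptotic amplitude of the zero-field wave function. Donor states with the same binding energy can have tunneling exponents that differ by a factor 2.2. For boron, the exponent decreases by about a fifth when the field is turned from $[100]$ to $[111]$. In the latter direction, ionization of one of the two Kramers doublets is suppressed by an extra power of the field.
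\end{abstract}

\maketitle

\section{Introduction}

Devices built from single dopant atoms, such as Kane's quantum computer \cite{kane}, are controlled by gate fields. A field that tunes a bound carrier also allows it to tunnel away. The ionization lifetime therefore limits the operating range of such devices.

Smit, Rogge, Caro and Klapwijk \cite{smit} studied the Stark effect of impurities in silicon in two ways. They obtained level shifts from symmetry, including the band structure, and lifetimes from a scaled hydrogen model (SHM), which omits it. To apply the latter to real impurities, they assumed that lifetimes are mainly determined by the binding energy. They left a combination of the two approaches open. Later multivalley and tight binding calculations \cite{friesen,debernardi,rahman,pica} have given quantitative donor shifts and estimates of the field at which a donor ionizes.

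The weak-field width of hydrogen is a classical result \cite{landau}, proved by Harrell and Simon \cite{harrell}. For other atoms and for molecules, asymptotic matching expresses the width through the tail of the unperturbed wave function \cite{smirnov,tolstikhin}. The Coulomb correction can be found by integrating along a path under the barrier \cite{popov}. We use both ideas. Kamban, Pedersen and Peres \cite{kamban} extended the matching theory to two-dimensional excitons with an anisotropic mass, by rescaling the coordinates. These theories rely on a scalar kinetic energy, and no rescaling brings the valence band into that form. Hole tunneling from boron in silicon was measured by Dargys \emph{et al.} \cite{dargys}, who also describe the earlier theoretical conclusion that light holes dominate the process.

In this paper, we obtain the exponent, the power of the field and the prefactor of the width for a matrix effective mass Hamiltonian with a Coulomb tail (Sec.~\ref{sec:gen}). To our knowledge, such a formula has not been given for warped, spin-orbit coupled bands, nor proved for coupled valleys. We apply it first to donors (Sec.~\ref{sec:don}) and then to acceptors (Sec.~\ref{sec:acc}). The proof is given in Sec.~\ref{sec:der}, with supporting estimates in the Appendix. We conclude with the scope and limitations of the results (Sec.~\ref{sec:dis}).

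\section{Impurities in a weak electric field}
\label{sec:gen}

\subsection{The effective mass Hamiltonian}

We set $\hbar=1$. In effective mass theory (EMT) \cite{luttinger}, the vector of envelope functions is governed by
\[
H_0=T(-i\nabla)-\frac Zr+U(\mathbf r),\qquad T(\bq)=Q(\bq)+D .
\]
The Hermitian matrix $Q(\bq)$ is quadratic in $\bq$, with $Q(\bq)\ge cq^2$. Throughout, $c$ and $C$ denote positive constants. The matrix $D\ge0$ contains the band offsets. The central cell potential $U$ is any Hermitian matrix of compact support with $|U|\le C/r$.

The kinetic energy $T$ is a direct sum of blocks, which may be coupled by $U$. Each conduction band valley is a block, and the valence bands together form one block. In every block $D$ has a zero eigenvalue.

Let the force on the carrier be $F\bn$, with $F=e\mathcal E$ and $|\bn|=1$. We write $z=\bn\cdot\mathbf r$ and $p=-i\partial_z$. The transverse position and momentum are $\brho$ and $\bk$. Consider a possibly degenerate level $-B<0$ of $H_0$, with projector $P$. We describe the field and the contact that collects the carrier by
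\begin{equation}
H_F=H_0-\Phi(Fz)-i\,w(Fz)^2 .
\end{equation}
The functions $\Phi$ and $w$ are smooth, nondecreasing and constant outside a bounded interval. We require $\Phi(t)=t$ for $|t|\le4B$, $w(t)=0$ for $t\le2B$, and $w(t)>0$ for $t\ge3B$. The absorber thus lies well beyond the barrier, as in the usual absorbing potential method \cite{riss}. The results do not depend on the choice of $\Phi$ and $w$.

As shown in the Appendix, the level gives rise to eigenvalues
\begin{equation}
\lambda=-B-Fd+o(F),
\label{eq:lam}
\end{equation}
where $d$ runs over the eigenvalues of $PzP$. Along a subsequence of any sequence $F\to0$, the normalized eigenfunctions $\psi$ converge to a state $\phi=P\phi$ with $Pz\phi=d\phi$. All limits below refer to such sequences.

The width $\Gamma=-2\,\im\lambda$ is the sum of the partial widths $\Gamma_\mu=2\|w\psi_\mu\|^2$ of the blocks $\mu$. Since $e^{-iH_Ft}$ is a contraction, $\|e^{-iH_Ft}\phi\|^2=e^{-\Gamma t}+o(1)$ uniformly for $t\ge0$. Hence $1/\Gamma$ is the lifetime.

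\subsection{The energy width}

Fix a block. Tunneling is governed by its dispersion at imaginary momentum,
\begin{equation}
\eps(\bq)=\text{largest eigenvalue of }Q(\bq)-D .
\end{equation}
We assume that this eigenvalue is at least $g$-fold for all real $\bq$. For $\bq=s\bn$ with bounded $s>0$, it must be exactly $g$-fold and lie at least $cs^2$ above the other eigenvalues. This gap condition is verified below for both bands of silicon and every $\bn$.

Let $\Pi(s)$ be the corresponding projector. By degenerate perturbation theory, $\Pi$ and $\eps/s^2$ are analytic in $s^2$ and $\bn$, including at $s=0$. The Hessian $\eps''$ is positive definite, because $\eps$ is a maximum of uniformly convex quadratic functions.

We put $\bv(s)=\nabla\eps(s\bn)$ and $v_n=\bn\cdot\bv$, and define $\kappa$ by $\eps(\kappa\bn)=B$. The band structure enters through
\begin{align}
S&=\kappa B-\int_0^\kappa\eps(s\bn)\,ds, &
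\nu&=\frac{Z}{|\bv(\kappa)|},\label{eq:S}\\
J&=\int_0^\kappa\Big[\frac{Z}{|\mathbf X(s)|}-\frac{\nu}{\kappa-s}\Big]ds, &
\mathbf X(s)&=\int_s^\kappa\bv(s')\,ds',\\
\bk\cdot K\bk&=\int_0^\kappa\bt\cdot\eps''(s\bn)\,\bt\;ds, &
\bt&=\bk-\bn\,\frac{\bk\cdot\bv}{v_n}.\label{eq:K}
\end{align}
Here $\mathbf X/F$ is the tunneling path, which need not be straight or parallel to the field. The positive $2\times2$ matrix $K$ describes the spreading around this path. The zero-field state enters through the vector
\begin{equation}
A_\mu=\lim_{z\to\infty}z^{-\nu}e^{\kappa z}\int\phi_\mu(\brho,z)\,d^2\rho .
\label{eq:A}
\end{equation}

Our main result is that this limit exists and that, as $F\to0$,
\begin{equation}
\boxed{\;\Gamma_\mu=\big(|A_\mu|^2+o(1)\big)W(F),\qquad
W(F)=\frac{v_n(\kappa)F}{4\pi\sqrt{\det K}}
\Big(\frac{\kappa v_n(\kappa)}{F}\Big)^{2\nu}e^{2J-2\kappa d-2S/F}.\;}
\label{eq:main}
\end{equation}

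Symmetry can force $A_\mu$ to vanish. Suppose that a rotation of order at least three about $\bn$ commutes with $H_0$ and preserves the block, so that $K$ is a scalar. Suppose that $\psi$ is an eigenvector of this rotation, with an eigenvalue that does not occur in the range of $\Pi$. Then $A_\mu=0$, and we will prove that
\begin{equation}
\Gamma_\mu=\frac{F}{2K}\big(|A'_\mu|^2+o(1)\big)W(F),\qquad
A'_\mu=\lim_{z\to\infty}z^{-\nu}e^{\kappa z}\int\brho\,\phi_\mu\,d^2\rho .
\label{eq:dark}
\end{equation}
The norm of $A'_\mu$ includes both transverse components.

Hydrogen provides a check. For the $1s$ state in atomic units, $\kappa=\nu=K=1$, $J=\ln2$ and $|A|^2=4\pi$, so that $\Gamma\sim4F^{-1}e^{-2/(3F)}$. For $2p_{\pm1}$ one has $\kappa=K=\frac12$, $\nu=2$, $J=2\ln2$ and $|A'|^2=2\pi$, so that $\Gamma\sim e^{-1/(12F)}/(32F^2)$. Both are the known values \cite{landau,harrell}.

\section{Donors}
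\label{sec:don}

\subsection{The donor ground state}

A valley is a scalar block with $D=0$, so the gap condition is trivial. Let $\vartheta_\mu$ be the angle between the field and the axis of valley $\mu$. Then $\kappa_\mu=\sqrt{2m_\mu B}$, where
\[
\frac1{m_\mu}=\frac{\cos^2\vartheta_\mu}{m_\parallel}+\frac{\sin^2\vartheta_\mu}{m_\perp},
\qquad
\nu_\mu=\frac{Z}{\kappa_\mu}\Big(\frac{\cos^2\vartheta_\mu}{m_\parallel^2}
+\frac{\sin^2\vartheta_\mu}{m_\perp^2}\Big)^{-1/2}.
\]
The integrals give $S=\frac23\kappa_\mu B$, $J=\nu_\mu\ln2$ and $\det K=\kappa_\mu^2m_\mu/(m_\parallel m_\perp^2)$. For any strength of the valley-orbit coupling, the rate of emission into valley $\mu$ is therefore
\begin{equation}
\Gamma_\mu=\big(|A_\mu|^2+o(1)\big)\frac{m_\perp\sqrt{m_\parallel}}{4\pi m_\mu^{3/2}}\,
F\Big(\frac{4B}{F}\Big)^{2\nu_\mu}
\exp\Big(-2\kappa_\mu d-\frac{4\kappa_\mu B}{3F}\Big).
\label{eq:don}
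\end{equation}
For a single uncoupled valley, this is the form expected from Ref.~\onlinecite{tolstikhin} after a rescaling as in Ref.~\onlinecite{kamban}.

The $1s(\Gamma_1)$ ground state has $d=0$ by symmetry. Suppose that the valley-orbit coupling is attractive, meaning that the off-diagonal elements of $U$ are nonpositive and connect all valleys. The Perron--Frobenius theorem then makes all six envelopes positive.

A positive envelope has $A_\mu>0$. To see this, let $\bar\phi(z)$ be its integral over a transverse plane. Beyond the central cell $\bar\phi''\le\kappa^2\bar\phi$, so the maximum principle gives $\bar\phi\ge ce^{-\kappa z}$. Positivity and the localization bound (\ref{eq:tube}) below then give
\[
\bar\phi''=\big[\kappa^2-2\kappa\nu/z+O(z^{-4/3})\big]\bar\phi .
\]
The remainder is integrable. By the Liouville--Green theorem \cite{olver}, every nonzero decaying solution is asymptotic to a nonzero multiple of $z^\nu e^{-\kappa z}$.

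It follows that the electron leaves almost exclusively through the valleys most nearly perpendicular to the field, although it occupies all six equally. The mass in the exponent varies from $0.191m_0$ for fields in a cube plane to $0.259m_0$ for $\langle111\rangle$. The SHM mass $0.26m_0$ of Ref.~\onlinecite{smit} thus corresponds to the direction with the largest exponent. Values for phosphorus are listed in Table~\ref{tab}.

\subsection{Excited $1s$ states}

Consider a radial central cell potential whose elements depend only on whether two valleys are identical, opposite or perpendicular. The three odd combinations of opposite valleys then decouple exactly, at every field. Their lowest states form the $1s(\Gamma_5)$ triplet. Each is the positive ground state of a scalar problem and has a nonzero amplitude.

For $\bn\parallel[001]$, one of these states tunnels with mass $m_\parallel$ and the other two with mass $m_\perp$. Their binding energies are equal, but their exponents differ by the factor $\sqrt{m_\parallel/m_\perp}=2.19$. The binding energy therefore does not determine even the exponential order of the lifetime.

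\begin{table}
\caption{Parameters of the ground state field factor $W\propto\mathcal E^{1-2\nu}e^{-\mathcal E_0/\mathcal E}$, where $\mathcal E_0=2S/e$, from Eq.~(\ref{eq:S}). We use $Z=126.3$~meV\,nm. For P we take $B=45.6$~meV, $m_\parallel=0.916m_0$ and $m_\perp=0.191m_0$, and list the dominant valleys. For B we take $B=45.7$~meV, $\Delta=44$~meV and $\gamma_{1,2,3}=4.285$, $0.339$, $1.446$ \cite{ramdas,pica,winkler}.}
\label{tab}
\begin{tabular}{l|cc|cc|c}
\hline\hline
 &\multicolumn{2}{c|}{Phosphorus}&\multicolumn{2}{c|}{Boron}&Boron, $\Delta\to\infty$\\
Direction&$\mathcal E_0$ (MV/m)&$\nu$&$\mathcal E_0$ (MV/m)&$\nu$&$\mathcal E_0$ (MV/m)\\
\hline
$\langle100\rangle$&29.1&0.66&29.7&0.65&30.0\\
$\langle110\rangle$&29.1&0.66&24.5&0.51&25.6\\
$\langle111\rangle$&33.9&0.69&23.4&0.47&24.9\\
\hline\hline
\end{tabular}
\end{table}

\section{Acceptors}
\label{sec:acc}

\subsection{The tunneling exponent}

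The spin-orbit splitting $\Delta$ of silicon is close to the binding energy of boron, so we retain all six valence bands. In the basis of three orbitals times spin, $Q=\mathsf L\otimes1$ and $D=\Delta P_{1/2}$. Here $P_{1/2}$ projects on total angular momentum $\frac12$, and
\[
2m_0\mathsf L_{ij}(\bq)=(\gamma_1-2\gamma_2)q^2\delta_{ij}
+6\gamma_3q_iq_j-6(\gamma_3-\gamma_2)q_i^2\delta_{ij}.
\]

We first check the assumptions of Sec.~\ref{sec:gen}. For real unit vectors $\bn$ and $\mathbf e$, separating positive and negative products $n_ie_i$ gives $\sum n_i^2e_i^2\le\frac12[1+(\bn\cdot\mathbf e)^2]$. Since $\gamma_3>\gamma_2>0$, it follows that $2m_0\mathsf L(\bn)\ge\gamma_1+\gamma_2-3\gamma_3>0$.

The eigenvalues of $\mathsf L(\bn)$ satisfy $l_1>l_2\ge l_3$. Indeed, after sign changes the submatrix of indices with $n_i\ne0$ has positive entries, so its largest eigenvalue is simple. The remaining indices decouple and have the smaller eigenvalue $(\gamma_1-2\gamma_2)/2m_0$.

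Now rotate orbitals and spin to the principal axes of $\mathsf L$, and apply the Pauli matrix $\sigma_i$ to the spin of orbital $i$. This turns $Q(s\bn)-D$ into two copies of
\[
s^2\,\mathrm{diag}(l_1,l_2,l_3)-\tfrac13\Delta\,(1,1,1)^{\mathsf T}(1,1,1).
\]
Its largest eigenvalue is given parametrically by
\begin{equation}
\eps=l\,s^2,\qquad s^2=\frac\Delta3\sum_{i=1}^3\frac1{l_i-l},\qquad l_0\le l<l_1 .
\label{eq:six}
\end{equation}
The sum increases on $(l_2,l_1)$, and $l_0$ is its zero in that interval. The next eigenvalue is at most $l_2s^2$ by interlacing. The gap condition therefore holds for every direction, with $g=2$ and a gap of at least $(l_0-l_2)s^2$.

Equation (\ref{eq:six}) determines all the band structure quantities in $W$. The light-hole mass along the field is $1/(2l_0)$. Since $l>l_0$ under the barrier, the split-off band always lowers the exponent below its light-hole value. Table~\ref{tab} shows this effect and the larger effect of warping. At 1~MV/m, the factor $e^{-\mathcal E_0/\mathcal E}$ for boron changes by about 500 between $\langle100\rangle$ and $\langle111\rangle$.

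\subsection{The two Kramers doublets}

A field along $[111]$ splits the $\Gamma_8$ ground state into the doublets $\Gamma_4$ and $\Gamma_{5+6}$ \cite{smit}. Under the threefold rotation they transform as $m=\pm\frac12$ and $m=\pm\frac32$, respectively. The range of $\Pi$ contains only $m=\pm\frac12$. The first doublet thus obeys Eq.~(\ref{eq:main}) and the second obeys Eq.~(\ref{eq:dark}). Provided $A_{1/2}\neq0$, the ratio of their widths is
\begin{equation}
\frac{\Gamma_{3/2}}{\Gamma_{1/2}}=\frac{F}{2K}
\Big(\frac{|A'_{3/2}|^2}{|A_{1/2}|^2}+o(1)\Big)e^{2\kappa(d_{1/2}-d_{3/2})}.
\end{equation}
The $\pm\frac32$ doublet can escape through the light-hole band by carrying one unit of orbital angular momentum. This costs one power of $F$, as it does in atoms \cite{smirnov}. If the central cell has full cubic symmetry, the same result holds for $\langle100\rangle$.

\section{Derivation of the energy width}
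\label{sec:der}

Outside the central cell the blocks decouple, so we fix one and drop its index. We follow $\psi$ through the barrier, carry a Wronskian to the turning point, and convert that Wronskian into absorbed flux. The sign $\lesssim$ denotes inequality up to a constant independent of $F$, and $\langle x\rangle=(1+x^2)^{1/2}$. We put
\[
z_t=-\re\lambda/F,\qquad x=z_t-z,\qquad \ell=F^{-1/3},\qquad \delta=F+(|x|+\ell)^{-2}.
\]
For $0\le z\le z_t$, define $s(z)$ by $\eps(s\bn)=Fx$ and let $\theta=\int_0^zs\,dz$. Beyond $z_t$ we keep $\theta$ constant. The path $\mathbf r_0(z)=(\brho_0,z)$ starts at the origin and has $\mathbf r_0'=\bv/v_n$. We write $y=|\brho-\brho_0(z)|$. The case $F=0$ is included by setting $\psi=\phi$ and $s=\kappa$.

Two estimates from the Appendix are needed. First, for fixed small $\eta>0$, large $R$, and $R\le z\le(1-\eta)z_t$,
\begin{equation}
|\nabla^j\psi|\lesssim z^Ce^{-\theta},\qquad
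|\nabla^j\psi|\lesssim e^{-\theta-cz^{1/6}}\quad\text{if }y\ge z^{2/3}.
\label{eq:tube}
\end{equation}
The second bound also holds for the $L^2$ norm over the region $y\ge z^{2/3}$ of each plane, and for the $L^1$ norm when $F=0$.

Second, let $H_o=T+V_o-\Phi-iw^2$, where $V_o$ is the Coulomb potential smoothly switched off inside $r=B/(16F)$. Thus $\nabla^jV_o=O(F^{1+j})$. If $(H_o-\lambda)u=f$ and $u$ vanishes for $z<z_t/8$, then
\begin{equation}
\mathcal N(u)^2\equiv\int\delta e^{2\theta}|u|^2+\int_{x>0}s^2e^{2\theta}|(1-\Pi)u|^2
\lesssim\int\delta^{-1}e^{2\theta}|f|^2 .
\label{eq:weighted}
\end{equation}

\subsection{Under the barrier}

We cut $\psi$ off smoothly between $y=z^{2/3}$ and $y=2z^{2/3}$. Let $\Psi(z,\bk)$ be the transverse Fourier transform of the result, with kernel $e^{-i\bk\cdot\brho}$. By Eq.~(\ref{eq:tube}) it differs negligibly from the transform $\hat\psi$ of $\psi$. Define
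\[
\mathcal B=Fx-\frac Z{r_0},\qquad \eps(s_c\bn)=\mathcal B,\qquad
\theta_c=\theta-\int_1^z\frac{Z\,dz}{v_nr_0}.
\]
Then $\theta_c'=s_c+O(z^{-2})$ and $|\mathcal B'|\lesssim\beta_1\equiv F+z^{-2}$.

The difference $Z/r-Z/r_0$, smoothly restricted to the tube, has transverse derivatives of order $j$ bounded by $z^{-4/3-2j/3}$. Its Fourier transform therefore has $L^1$ norm $O(z^{-4/3})$. With $\|\cdot\|_\infty$ the supremum over $\bk$, we obtain
\begin{equation}
\big\|[T(\bk+p\bn)+\mathcal B]\Psi\big\|_\infty\lesssim
\beta_2\big(\|\Psi\|_\infty+e^{-\theta_c}\big),\qquad\beta_2=z^{-4/3}+\Gamma .
\label{eq:ode}
\end{equation}
Since $\Gamma=o(F)$, the integral of $\beta_2$ from $R$ to $z_t$ is $O(R^{-1/3})+o(1)$.

Consider the solutions $e^{-\sigma z}$ of the homogeneous equation at frozen $\mathcal B$. For real $\bq$, the Hermitian part of $T(\bq+is_c\bn)+\mathcal B$ is
\[
Q(\bq)+[\mathcal B-Q(s_c\bn)+D]\ge cq^2 .
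\]
Hence $\re\sigma=s_c$ occurs only for $\bk=0$ and $\sigma=s_c$. This root is $g$-fold because $v_n>0$. For $k$ below a small constant $k_1$, it continues as the solution of $\eps(\sigma\bn-i\bk)=\mathcal B$:
\begin{equation}
\sigma=s_c+i\,\frac{\bk\cdot\bv}{v_n}+\frac{\bt\cdot\eps''\bt}{2v_n}+O(k^3).
\label{eq:sigma}
\end{equation}
We call these $g$ modes slow. All other roots, and all roots for $k>k_1$, satisfy $|\re\sigma-s_c|\ge c\langle k\rangle$, by compactness and ellipticity.

Decompose $Y=e^{\theta_c}(\langle k\rangle\Psi,\Psi')$ in a smooth frame into slow coordinates $a$ and remaining coordinates $b$. Equation (\ref{eq:ode}) becomes
\begin{align}
a'&=(s_c-\sigma+\Omega)a+O(\beta_1|b|)+O\big(\beta_2(1+\|Y\|_\infty)\big),\label{eq:a}\\
b'&=\mathsf hb+O(\beta_1|Y|)+O\big(\beta_2(1+\|Y\|_\infty)\big).\label{eq:b}
\end{align}
The eigenvalues of $\mathsf h$ are the remaining values of $s_c-\sigma$, and $\Omega=O(\beta_1)$.

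To fix the frame, let $\xi_j$ be an orthonormal basis of the range of $\Pi$, smooth in $s^2$, and put $e_j=v_n^{-1/2}\xi_j$. First-order perturbation theory gives $2s\langle e_i,Q(\bn)e_j\rangle=\delta_{ij}$. At $\bk=0$ we take the slow vectors $(e_j,-s_ce_j)$, evaluated at $s_c$. The dual coordinates are $a_j=e^{\theta_c}\langle e_j,Q(\bn)(s_c\Psi-\Psi')\rangle$. Consequently
\[
\Omega_{ij}=-\langle e_i,Q(\bn)(2s_ce_j'+s_c'e_j)\rangle ,
\]
which is anti-Hermitian, as follows by differentiating the normalization. For $\bk\ne0$, the Hermitian part of $\Omega$ is $O(k\beta_1)$. Since $\beta_1^2$ has a bounded integral, the propagator of the first term in Eq.~(\ref{eq:a}) is $O(e^{-ck^2(z-z')})$.

For Eq.~(\ref{eq:b}) we use a standard theorem \cite{coppel}. A linear system has a uniform exponential dichotomy if its matrix is bounded, has its spectrum uniformly away from the imaginary axis, and has a sufficiently small derivative. Applied in the variable $\langle k\rangle z$, this gives a Green function $O(e^{-c\langle k\rangle|z-z'|})$.

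We now apply variation of constants on $[R,z_*]$, where $z_*=(1-\eta)z_t$. By Eq.~(\ref{eq:tube}), $Y$ is bounded at $R$ and is $O(F^{-C})$ at $z_*$. Let
\[
Y_*=\sup_z\frac{\|Y(z)\|_\infty}{1+F^{-C}e^{-c(z_*-z)/2}} .
\]
Solving Eq.~(\ref{eq:b}) and substituting in Eq.~(\ref{eq:a}) gives $Y_*\le C_R+[CR^{-1/3}+o(1)]Y_*$. Thus $Y_*$ is bounded when $R$ is large. For $F=0$ the same argument applies with $z_*\to\infty$ and $z_*^C$ in place of $F^{-C}$.

Up to and around $z_m=(1-2\eta)z_t$, it follows that $|b|\lesssim(\beta_1+\beta_2)/\langle k\rangle$ and that the remainders in Eq.~(\ref{eq:a}) are $O(\beta_2)$. For $F=0$, $a(z,0)$ therefore converges and $b$ tends to zero. This proves that the limit (\ref{eq:A}) exists, with $|a(\infty,0)|^2=v_n(\kappa)|A|^2$.

For $F>0$ we restart Eq.~(\ref{eq:a}) at a large fixed $R'$. There $a(R',\sqrt F\bk)$ tends to its zero-field value at $\bk=0$. The subsequent remainders contribute $O(R'^{-1/3})+o(1)$. We insert Eq.~(\ref{eq:sigma}), use $dz=-v_n\,ds/F$, and let $R'\to\infty$. For $z_t/10\le z\le z_m+1$ this gives
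\begin{equation}
\sqrt{v_n(s)}\,e^{\theta_c}\big|\hat\psi(z,\sqrt F\bk)\big|
=\sqrt{v_n(\kappa)}\,|A|\,e^{-\bk\cdot K_s\bk/2}+o(1),
\label{eq:gauss}
\end{equation}
where $K_s$ is the integral (\ref{eq:K}) with lower limit $s$. The error is also small in $L^2(d^2k)$. Indeed, before rescaling we have $|a|\lesssim(1+k^2z)^{-1}$, while $b$ contributes $O(F\langle k\rangle^{-2})$. The norm of $e^\theta\psi$ on these planes is thus $O(N)$, where $N=F^{1/2-\nu}$.

In the situation of Eq.~(\ref{eq:dark}), symmetry gives $a(z,0)=0$ and $\bv\parallel\bn$. We may use that $\Gamma$ is exponentially small, since Eq.~(\ref{eq:main}) is proved independently of this paragraph. We repeat the argument with the norm $\|\cdot\|_\infty+\|\nabla_\bk\cdot\|_\infty$. Equation (\ref{eq:ode}) persists because convolution commutes with $\nabla_\bk$, and Eq.~(\ref{eq:b}) can be differentiated directly. The gradient of the slow propagator is
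\[
O\big([1+k(z-z')]\,e^{-ck^2(z-z')}\big).
\]
It acts on data and remainders that vanish at $\bk=0$, and so supply the factor $k$ that makes it bounded.

Hence $\nabla_\bk a(z,0)$ converges for $F=0$, which gives $A'$. For $z$ of order $1/F$ we find
\[
|a|\lesssim k\big[e^{-ck^2z}+z^{-1/3}(1+k^2z)^{-1}\big],\qquad
|b|\lesssim F^{4/3}/\langle k\rangle .
\]
Equation (\ref{eq:gauss}) then holds with $|A|$ replaced by $\sqrt F|\bk\cdot A'|$ and with error $o(\sqrt F)$. In this case we set $N=F^{1-\nu}$. The remaining steps are identical in both cases.

\subsection{Approach to the turning point}

Cut $\psi$ off between $z_t/8$ and $z_t/4$, and call its outer part $\psi_o$. The source produced by the cutoff is $O(F)(|\psi|+|\nabla\psi|)$. Equations (\ref{eq:weighted}) and (\ref{eq:gauss}), with interior elliptic estimates, give $\mathcal N(\psi_o)\lesssim N$.

We can apply the same estimate after a smooth cutoff to $k\gtrsim\Lambda\sqrt F$, whose commutator with $V_o$ is $O(F^{3/2})$. By Eq.~(\ref{eq:gauss}) and interpolation, the momenta $k>\Lambda\sqrt F$ contribute a fraction of $N$ that vanishes when $F\to0$ and then $\Lambda\to\infty$. We denote by $\|\cdot\|_\Lambda$ the $L^2$ norm over $k\le\Lambda\sqrt F$, with measure $d^2k/4\pi^2$.

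For a smooth step $\chi(z)$ rising from 0 to 1, define the Wronskians
\begin{equation}
I_j[\chi]=\int\big\langle G_j,[T,\chi]\hat\psi\big\rangle\,dz,\qquad
G_j=e^{\theta-i\bk\cdot\brho_0}e_j(s).
\end{equation}
Take first a step $\chi_m$ of unit width at $z_m$. To leading order $\hat\psi$ is a slow mode there, with $\hat\psi'=-s\hat\psi$. Therefore
\begin{equation}
\sum_j\|I_j[\chi_m]\|_\Lambda^2=v_ne^{2\theta}\|\hat\psi(z_m)\|_\Lambda^2+o(N^2).
\label{eq:Im}
\end{equation}

Take next a step $\chi_L$ in $L\ell\le x\le2L\ell$, with $L$ large and fixed. The phase in $G_j$ changes $\bk+p\bn$ into $\bt+p\bn$. The term linear in $\bt$ vanishes between two projectors $\Pi$, because $\bt\cdot\bv=0$. Moreover, $\sqrt s\,e_j$ and $\brho_0'$ are smooth functions of $Fx$, and $(s^{-1/2}e^\theta)''=[s^2+O(x^{-2})]s^{-1/2}e^\theta$. Thus
\[
(T+Fx)G_j=s^{-1/2}e^\theta\big[(1-\Pi)\,O(\Lambda\sqrt F\,s)+O(\Lambda^2F+x^{-2})\big].
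\]
Also, $(T+Fx)\psi=O(F)\psi$ in this region. Between the two steps, $F\int dz/s\lesssim\sqrt\eta$ and $\int dz/(sx^2)\lesssim L^{-3/2}$. Green's identity and the Cauchy--Schwarz inequality, with $\mathcal N(\psi_o)\lesssim N$, now give
\begin{equation}
\|I_j[\chi_L]-I_j[\chi_m]\|_\Lambda\le C(\Lambda^2\eta^{1/4}+L^{-3/4})N .
\label{eq:wr}
\end{equation}
The constant is independent of $\eta$, $\Lambda$ and $L$.

\subsection{The outgoing flux}

Put $u=\chi_L\psi$, $f=[T,\chi_L]\psi$ and $M=Ne^{-\theta(z_t)}$. Then $(H_o-\lambda)u=f$ and $\|u\|\lesssim M/\sqrt F$. Near the support of $f$, the scalar potential is $O(\ell^{-2})$. The energy identity (\ref{eq:agmon}), applied to $\psi$ and its derivatives, therefore gives $\|(\ell\nabla)^jf\|\lesssim M/\ell$ for every $j$.

Let $\check f(p)$ be the unitary Fourier transform in $z-z_t$, regarded as a vector in transverse $L^2$. It is concentrated at $|p|\lesssim1/\ell$, with rapidly decreasing tails, and $\int\|\check f\|\,dp\lesssim\sqrt FM$.

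We first show that there is no incoming wave. Fix a small $p_0>0$. Let $\tau(p)$ fall from 1 to 0 on $[-2p_0,-p_0]$, with $\tau'=-\tau_1^2$ and $\tau_1$ smooth. Expanding the commutators gives
\[
-\im\langle\tau u,f\rangle=\tfrac12F\langle\tau_1u,\Phi'\tau_1u\rangle
+\langle wu,\tau wu\rangle+O(F^2+\Gamma)\|u\|^2 .
\]
The left side and the remainder are $o(M^2)$, and the other terms are nonnegative. Let $u_1=\chi_1(Fz)u$, where the cutoff $\chi_1$ is supported in $(0,2B)$ and equals 1 near $B$. It follows that $\|\check u_1(p_1)\|=o(M/\sqrt F)$ for some $p_1\in[-2p_0,-p_0]$.

In momentum space, $(T-iF\partial_p)\check u_1=\check f+\check f_1$ with $\|f_1\|\lesssim\sqrt FM$. Let $\mathcal U(p)$ be the unitary solution of $iF\mathcal U'=T\mathcal U$ with $\mathcal U(0)=1$. Integrating from $p_1$ gives, for $|p|\le2p_0$,
\[
\mathcal U^{-1}\check u_1(p)=\frac iF\int_{-\infty}^p\mathcal U^{-1}\check f\,dp'
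+\big[O(\sqrt{p_0})+o(1)\big]\frac M{\sqrt F}.
\]
We substitute this in $\Gamma_\mu=2\|wu\|^2=-2\,\im\langle u_1,f\rangle+\Gamma\|u\|^2$. Letting $F\to0$ and then $p_0\to0$ yields
\begin{equation}
\Gamma_\mu=\frac1F\Big\|\int\mathcal U^{-1}\check f\,dp\Big\|^2+o(M^2).
\label{eq:gold}
\end{equation}

It remains to evaluate $\mathcal U$ for $k\le\Lambda\sqrt F$ and $|p|\lesssim1/\ell$. Dropping $\bk$ changes it by $O(kp^2/F)=O(F^{1/6})$. The coupling between $\ker D$ and its complement is removed by a transformation $1+O(p^2)$, leaving an error $O(p^2+|p|^5/F)=o(1)$. On the complement $T\ge c$, so an integration by parts suppresses its contribution by $F\ell$.

On $\ker D$, let $\alpha$ be an eigenvalue of the restriction of $Q(\bn)$. The corresponding amplitude in Eq.~(\ref{eq:gold}) is the integral of that component of $f$ against
\[
\frac1{\sqrt{2\pi F}}\int e^{i\alpha p^3/3F+ipx}\,dp
=\sqrt{\frac{2\pi}F}\Big(\frac F\alpha\Big)^{1/3}
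\mathrm{Ai}\Big[\Big(\frac F\alpha\Big)^{1/3}x\Big]
=\frac{e^{-2s_\alpha x/3}}{\sqrt{2\alpha s_\alpha}}\big[1+O(L^{-3/2})\big],
\]
where $s_\alpha=\sqrt{Fx/\alpha}$. The largest $\alpha$ belongs to $\Pi(0)$. For it, the leading kernel times $\xi_j(0)$ equals $e^{-\theta(z_t)}G_j$, up to a $z$-independent phase and a relative error $o(1)$. The other kernels are smaller by $e^{-cL^{3/2}}$.

The local energy estimate gives $\int s^{-1/2}e^\theta\|f\|\,dz\le CL^{3/4}N$, with $C$ independent of $L$. The Airy remainder and the other kernels therefore contribute $O(L^{-3/4})M$ to the amplitude. Taking $F\to0$, $\eta\to0$, $\Lambda\to\infty$ and $L\to\infty$ in this order, Eqs.~(\ref{eq:wr}) and (\ref{eq:gold}) give
\[
\Gamma_\mu=e^{-2\theta(z_t)}\sum_j\|I_j[\chi_m]\|_\Lambda^2+o(M^2).
\]

We finally insert Eqs.~(\ref{eq:Im}) and (\ref{eq:gauss}). The Gaussian integral is $F/(4\pi\sqrt{\det K})$, and in the same limit
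\[
\theta(z_t)=\frac SF+\kappa d+o(1),\qquad
(\theta-\theta_c)(z_m)=\nu\ln\frac{\kappa v_n(\kappa)}F+J+o(1).
\]
The second relation follows by changing to the variable $s$ and using $s(0)-s(1)\sim F/v_n(\kappa)$. This proves Eq.~(\ref{eq:main}). The Gaussian average of $F|\bk\cdot A'|^2$ is $F|A'|^2/(2K)$, which proves Eq.~(\ref{eq:dark}).

\section{Discussion and conclusion}
\label{sec:dis}

Equations (\ref{eq:main}) and (\ref{eq:dark}) combine band structure and ionization in one calculation. To leading order, the central cell affects the lifetime only through $B$, $d$ and the asymptotic amplitudes. These are zero-field quantities, so a bound state calculation suffices to determine an exponentially small width.

The results have several limitations. They are asymptotic, and we have not bounded the correction at a given field. They do not replace numerical work \cite{debernardi} near the field at which the barrier disappears. The width is defined with an absorbing contact. It is independent of the absorber to leading order and reproduces the hydrogen values, but we have not proved its equivalence to complex scaling. Phonons and interfaces within the barrier are excluded.

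We have also not calculated the amplitudes for specific impurities. We proved that they are nonzero for the donor states of Sec.~\ref{sec:don}, but not for acceptors. If an amplitude vanishes accidentally, the formulas remain valid and give an upper bound on the width.

In summary, we have derived the weak-field ionization law for multivalley donors and six-band acceptors in any field direction. The lifetime depends exponentially on this direction and on which valleys the state occupies. For an acceptor in a $\langle111\rangle$ field, symmetry gives the two Kramers doublets different powers of the field.

\appendix
\section{Estimates on the wave function}

We use Agmon's method \cite{agmon}. For a real Lipschitz weight $h$ and $(H-\lambda)u=f$, with $H=H_F$ or $H_o$, integration by parts gives
\begin{equation}
\re\langle h^2u,f\rangle=\langle hu,Q(-i\nabla)hu\rangle
+\big\langle u,[h^2(D+E)-Q(\nabla h)]u\big\rangle .
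\label{eq:agmon}
\end{equation}
Here $E$ is the real potential minus $\re\lambda$. The first term on the right is at least $c\|\nabla(hu)\|^2$. In this Appendix $\lambda$ lies in the rectangle $|\re\lambda+B|\le C_0F$, $|\im\lambda|\le c_0F$, with $C_0>\|PzP\|$ and $c_0$ small.

\subsection{The region outside the impurity}

We show that $(H_o-\lambda)u=f$ implies
\begin{equation}
\|\delta^{1/2}u\|\lesssim\|\delta^{-1/2}f\|,
\qquad\text{and in particular}\qquad\|u\|\lesssim\|f\|/F .
\label{eq:outer}
\end{equation}
The argument uses the positive commutator of the momentum with the Stark potential. Taking imaginary parts gives
\begin{align*}
\|wu\|^2&=-\im\langle u,f\rangle+\tfrac12\Gamma\|u\|^2,\\
\tfrac12F\langle u,\Phi'u\rangle&=\im\langle pu,f\rangle+\re\langle pu,w^2u\rangle
-\tfrac12\Gamma\langle u,pu\rangle+O(F^2)\|u\|^2 .
\end{align*}
Equation (\ref{eq:agmon}) gives $\|h\nabla u\|\lesssim\|hu\|+\|u\nabla h\|+\|f\|$ for $h=1$, $w$ and $\delta^{1/2}$. It also bounds the norm of $u$ on $Fz<-B$ by $C(F\|u\|+\|f\|)$. Elsewhere $\Phi'+w^2\ge c$. For small $c_0$ the terms containing $\Gamma$ can be absorbed, and
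\[
F\|u\|^2\lesssim\Sigma\equiv\|\delta^{1/2}u\|\,\|\delta^{-1/2}f\|+\|\delta^{-1/2}f\|^2 .
\]

Now let $u_1=\chi_1(Fz)u$ as before. Then $(T+Fx)u_1=\chi_1f+f_1$ with $\|f_1\|\lesssim F(\|u\|+\|f\|)$. We pair this equation with $\arctan(\ell p)u_1$ and take the imaginary part. This multiplier is bounded in the norm $\|\delta^{1/2}\cdot\|$, because its commutator with $x/\ell$ is bounded. The result is $\ell^{-2}\|\langle\ell p\rangle^{-1}u_1\|^2\lesssim\Sigma$.

With $\mathcal G=(1+\ell^2T)^{-1}$, the equation can be written
\[
u_1=\mathcal G(1-x/\ell)u_1+\ell^2\mathcal G(\chi_1f+f_1).
\]
The symbols of $\mathcal G$ and $[\mathcal G,x/\ell]$ are $O(\langle\ell p\rangle^{-1})$. Hence $\ell^{-2}\|\langle x/\ell\rangle^{-1}u_1\|^2\lesssim\Sigma$. Together these bounds give $\|\delta^{1/2}u\|^2\lesssim\Sigma$, and thus Eq.~(\ref{eq:outer}).

\subsection{The perturbed levels}

Suppose that $\|u\|=1$ and $\|(H_F-\lambda)u\|=o(F)$. By Eq.~(\ref{eq:agmon}), the $H^1$ norm of $u$ on $R<r<B/(4F)$ is $O(1/R)+o(1)$. Equation (\ref{eq:outer}), applied after a cutoff in $B/(8F)<r<B/(4F)$, gives the same bound for the $L^2$ norm farther out. Since $u$ is bounded in $H^2$, a subsequence converges to a normalized $\phi=P\phi$. Projecting the equation with $P$ and dividing by $F$ gives Eq.~(\ref{eq:lam}) and $Pz\phi=d\phi$.

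It follows that $\|(H_F-\lambda)u\|\ge cF\|u\|$ in the rectangle, outside small discs of radius proportional to $F$ around the points $-B-Fd$. This region is connected and meets $\im\lambda>0$, so it belongs to the resolvent set. Inside the discs the bound holds for $Pu=0$, so the spectrum there is discrete.

Conversely, let $\phi=P\phi$ with $Pz\phi=d\phi$, and solve $(H_0+B)\phi_1=(z-d)\phi$. Then $(H_F+B+Fd)(\phi+F\phi_1)=o(F)$. The spectral projector of the disc therefore maps $\phi$ to $\phi+o(1)$. Eigenvalues thus exist for each $d$, and in each symmetry sector present in the level.

\subsection{Localization around the tunneling path}

Let $\bar z$ be $z$ clipped to the interval $[R,(1-\eta/4)z_t]$, and evaluate $y$ with $\brho_0(\bar z)$. We use the weight $h=\chi e^\Theta$, where
\[
\Theta=\min\Big\{\theta(\bar z)-C_1\ln\bar z+\frac y{\sqrt{\bar z+y}},\ \Theta_0\Big\},
\qquad\Theta_0=\theta\big((1-\tfrac\eta2)z_t\big).
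\]
The cutoff $\chi$ falls to zero between $(1-\eta/4)z_t$ and $(1-\eta/5)z_t$.

Consider a point with $z>R$ and $\Theta<\Theta_0$. The vector $\nabla y$ is bounded and orthogonal to $\bv$, and $y/\sqrt{z+y}$ decreases with $z$ at fixed $y$. Both partial derivatives of this function are $O(z^{-1/2})$. Expanding $\eps$ about $s\bn$ therefore gives
\[
\eps(\nabla\Theta)\le Fx-\frac{C_1v_n}z+C\Big(\frac1z+\frac{C_1^2}{z^2}\Big).
\]
At all other points $|\nabla\Theta|\le R^{-1/2}$. Choosing first $C_1$ and then $R$ large, we obtain $D+E-Q(\nabla\Theta)\ge1/\bar z$ on the support of $\chi$ outside the ball $r\le R$.

The ball contributes a bounded amount to Eq.~(\ref{eq:agmon}). The cutoff contributes $O(F^2)e^{2\Theta_0}$ times the squared norm of $\psi$ beyond $(1-\eta/4)z_t$. By Eq.~(\ref{eq:outer}), this norm is bounded by a constant times the $H^1$ norm in the slab $(1-\eta/3)z_t<z<(1-\eta/4)z_t$. In that slab $\Theta=\Theta_0$ and $E\ge c$, so the cutoff term is absorbed.

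Hence $\|\bar z^{-1/2}h\psi\|\lesssim1$. Interior elliptic estimates, with $R$ enlarged, give Eq.~(\ref{eq:tube}). For $F=0$ we omit $\chi$ and let $\Theta_0\to\infty$. The weight then grows as $e^{\sqrt y}$ at large $y$, which also gives the $L^1$ bound.

\subsection{The weighted bound}

To prove Eq.~(\ref{eq:weighted}), choose $h(z)$ with $(h'/h)^2=s^2-C_2\delta$ and $h'>0$ for $x\ge2L_0\ell$. Let $h$ have the constant value $h_0$ for $L_0\ell\le x\le2L_0\ell$, fall linearly to zero at $x=0$, and vanish beyond. Since $\int\delta\,dz/s$ is bounded, $h$ is comparable to $e^\theta$ for $x\ge L_0\ell$.

For large $C_2$ and $L_0$, the gap condition bounds the matrix in Eq.~(\ref{eq:agmon}) below by $ch^2[\delta+s^2(1-\Pi)]$ in that region. In the remaining region it can be negative only for $0<x<C\ell$, where it is at least $-CL_0^{-2}h_0^2\delta$.

Applying Eq.~(\ref{eq:outer}) after a cutoff in the slab $L_0\ell<x<2L_0\ell$ gives
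\[
\int_{x<L_0\ell}\delta|u|^2\le C\int_{x<2L_0\ell}\delta^{-1}|f|^2
+C\int_{\rm slab}\big(|\nabla u|^2+\delta|u|^2\big),
\]
with $C$ independent of $L_0$. The negative part is therefore absorbed once $L_0$ is fixed sufficiently large. This inequality, Eq.~(\ref{eq:agmon}) and the Cauchy--Schwarz inequality then give Eq.~(\ref{eq:weighted}).

\end{document}
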